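\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\chr}{Chr}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\pr}{pr}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\conc{{}^\smallfrown}
\newcommand\PP{\mathbb P}
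\newcommand\LL{\mathbb L}
\newcommand\triv{\mathbf 0}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\gch{\textsf{\textup{GCH}}}

\subjclass[2020]{Primary 03E35; Secondary 03E55, 05C63}
\title{Global compactness in an ordinary Radin extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Starting from a supercompact cardinal, Jirattikansakul, Oren and Rinot obtained a model of $\gch$ in which the successor of each singular cardinal $\lambda$ carries a uniform ultrafilter that is $\theta$-indecomposable whenever $\cf(\lambda)<\theta<\lambda$. Their construction passes to an inner model of a supercompact Radin extension.

We give a short proof of their theorem, in which the ultrafilters are defined directly in an ordinary Radin extension with interleaved collapses. No projections, automorphisms or guiding generics are needed. The conclusions about reflection, squares, chromatic numbers and the ultrafilter number are proved as well. The range of the last one has to be corrected, and we show why.
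\end{abstract}
\maketitle

\section{Introduction}

Let $U$ be a \emph{uniform} ultrafilter over a cardinal $\kappa$, that is, one whose members all have size $\kappa$. Given an infinite cardinal $\theta<\kappa$, one calls $U$ \emph{$\theta$-indecomposable} iff each function from $\kappa$ to $\theta$ takes fewer than $\theta$ values on some member of $U$. This fragment of completeness can survive at small cardinals, where it has consequences for stationary reflection, for chromatic numbers \cite{Shelah} and for the ultrafilter number \cite{RS}.

From a supercompact cardinal, Ben-David and Magidor \cite{BM} obtained a uniform ultrafilter over $\aleph_{\omega+1}$ that is $\aleph_n$-indecomposable for $0<n<\omega$. Apter and Cummings \cite{AC} proved a global form of the resulting statements about squares and reflection. Jirattikansakul, Oren and Rinot \cite{JOR} then obtained the ultrafilters themselves at all successors of singulars at once. We give a new proof of their result.

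\begin{maintheorem}
If a supercompact cardinal is consistent, then so is $\zfc+\gch$ together with the following assertions about every singular cardinal $\lambda$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item some uniform ultrafilter over $\lambda^+$ is $\theta$-indecomposable for all cardinals $\theta$ in the interval $(\cf(\lambda),\lambda)$;
\item any fewer than $\cf(\lambda)$ stationary subsets of $E^{\lambda^+}_{>\cf(\lambda)}$ reflect simultaneously;
\item $\square_{\lambda,\cf(\lambda)}$ holds, while $\square_{\lambda,<\cf(\lambda)}$ does not;
\item if $\theta<\lambda$ is a cardinal with $\cf(\theta)>\cf(\lambda)$, and $\mathcal G$ is a graph of size $\lambda^+$ whose subgraphs of size less than $\lambda$ have chromatic number at most $\theta$, then $\chr(\mathcal G)\le\theta$;
\item if $\mathcal G$ and $\mathcal H$ are graphs of size at most $\lambda^+$ and chromatic number at least $\lambda$, then $\chr(\mathcal G\times\mathcal H)\ge\lambda$;
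\item adding $\lambda$ Cohen reals forces $\mathfrak u_{\sigma^+}<2^{\sigma^+}$ for every singular $\sigma<\lambda$ with $\cf(\sigma)<\cf(\lambda)<\sigma$.
\end{enumerate}
\end{maintheorem}

Clauses (1)--(5) are exactly those of \cite{JOR}, but Clause~(6) differs. There it is stated for $\cf(\lambda)>\omega$ and all singular $\sigma<\lambda$ with $\cf(\sigma)\neq\cf(\lambda)$. The range above is the one that their argument gives, by \cite[Lemma~2.11]{JOR} and Clause~(1), and the wider statement is false. We show that omitting $\cf(\lambda)<\sigma$ contradicts $\gch$, and that weakening $\cf(\sigma)<\cf(\lambda)$ to $\cf(\sigma)\neq\cf(\lambda)$ contradicts $\gch$ together with Clause~(3).

The proofs in \cite{BM} and \cite{JOR} add a sequence of elements of $\mathcal P_\lambda(\lambda^+)$, which collapses $\lambda^+$, and then retreat to an inner model that keeps only the collapses and the intersections of these sets with $\lambda$. The tails of the discarded sequence generate a filter, and homogeneity puts its restriction in the inner model. We never add this sequence. Given an element $\gamma$ of the Radin club and a name for a subset of $\mathcal P_\lambda(\lambda^+)$, we ask whether almost every $x$ \emph{would be} forced into that set if $x\cap\lambda$ were the next element of the club after $\gamma$. The sets for which the answer is eventually positive form our filter. A second saving is that our measures choose the collapsing conditions along with the Radin points, so that one condition does the work of the gurus of \cite{JOR}. As a result, we need no coherent sequence of supercompact measures, strong Prikry property, projection, intermediate forcing or homogeneity. Apart from textbook material, the proof quotes only Fact~\ref{prep}, which supplies the same ground model as in \cite{JOR}.

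Our filter is modelled on that of Ben-David and Magidor. A related construction of Woodin, which uses omitted Prikry points, is described in \cite[\S2]{BiG}. The forcing is a form of Radin's \cite{Radin}, and the arguments for the Prikry property and for the repeat point are adapted from the classical ones (see \cite[\S5]{Gitik}). Radin forcing with interleaved posets, constrained by means of an embedding, goes back to Foreman and Woodin \cite{FW}; see also \cite{Cummings}. Picking one condition in the images of all dense open sets is a familiar device from the study of projections of Prikry forcing (see \cite{BeG}).

The paper is arranged as follows.
\begin{itemize}
\item In Section~\ref{filters}, we isolate \emph{narrow} filters and collect the combinatorics.
\item In Section~\ref{points}, we construct the objects that replace measure sequences.
\item In Section~\ref{forcing}, we define the forcing and prove its Prikry property.
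\item In Section~\ref{cardinals}, we show that the extension satisfies $\gch$ below an inaccessible.
\item In Section~\ref{model}, we build the narrow filters and prove the Main Theorem.
\item In Section~\ref{remarks}, which is not part of the proof, we justify the correction to Clause~(6).
\end{itemize}

\section{Narrow filters and other preliminaries}\label{filters}

We write $E^\kappa_\theta$ and $E^\kappa_{>\theta}$ for the sets of ordinals below $\kappa$ of cofinality $\theta$ and of cofinality greater than $\theta$, and $\acc(C)$ for the set of nonzero $\alpha\in C$ with $\sup(C\cap\alpha)=\alpha$. In a forcing poset, $q\le p$ means that $q$ is stronger than $p$.

Throughout this section, $\lambda$ is a singular cardinal and $\mu:=\cf(\lambda)$. With the exception of Proposition~\ref{square}, we also assume $\gch$. The arguments here are known ones, adapted to the following notion.

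\begin{definition}\label{narrow}
Let $Z$ be a family of nonempty subsets of $\lambda^+$, each of size less than $\lambda$ and with no largest element. A proper filter $D$ over $Z$ is a \emph{narrow filter for $\lambda$} iff:
\begin{enumerate}[label=(N\arabic*)]
\item $D$ is $\mu$-complete, and $\{x\in Z\mid\alpha\in x\}\in D$ for every $\alpha<\lambda^+$;
\item every function from $Z$ into a set of size less than $\lambda$ takes at most $\mu$ values on some member of $D$;
\item every choice function on $Z$ is bounded in $\lambda^+$ on some member of $D$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{ultra}
If there is a narrow filter for $\lambda$, then Clause~\textup{(1)} holds at $\lambda$.
\end{proposition}
\begin{proof}
Extend the filter to an ultrafilter and project it to $\lambda^+$ by $x\mapsto\sup(x)$. The result is uniform by (N1), and $\theta$-indecomposable for $\mu<\theta<\lambda$ by (N2).
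\end{proof}

\subsection{Cohen reals and the ultrafilter number}
A \emph{base} for an ultrafilter $U$ is a set $\mathcal B\s U$ such that every member of $U$ includes a member of $\mathcal B$. For a regular $\kappa$, $\mathfrak u_\kappa$ is the least size of a base for a uniform ultrafilter over $\kappa$. Using inclusion modulo bounded sets gives the same number.

\begin{lemma}[Raghavan--Shelah \cite{RS}]\label{cohen}
Suppose that $\kappa$ is regular, $\omega<\mu<\kappa<\lambda$, and $U$ is a $\mu$-indecomposable uniform ultrafilter over $\kappa$. Then $\Add(\omega,\lambda)$ forces $\mathfrak u_\kappa\le\lambda<2^\kappa$.
\end{lemma}
\begin{proof}
Let $\langle\lambda_i\mid i<\mu\rangle$ be increasing and cofinal in $\lambda$, let $g$ be generic, and extend $U$ to an ultrafilter $U'$ in $V[g]$. It is uniform, as it contains the final segments of $\kappa$. Let $X\in U'$ have name $\dot X$. For each $\alpha<\kappa$, a maximal antichain deciding $\alpha\in\dot X$ is countable, so it lies in $\Add(\omega,\lambda_{i(\alpha)})$ for some $i(\alpha)<\mu$. The map $\alpha\mapsto i(\alpha)$ is bounded by some $i<\mu$ on some $B\in U$, and then $X\cap B\in V[g\restriction\lambda_i]$. Each of these models has fewer than $\lambda$ subsets of $\kappa$, so $U'$ has a base of size at most $\lambda$. Finally, in $V[g]$ we have $2^\kappa\ge\lambda$ and $\cf(2^\kappa)>\kappa>\mu$.
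\end{proof}

\subsection{Chromatic numbers}
A coloring of a graph $\mathcal G$ is \emph{proper} iff adjacent vertices get different colors, and $\chr(\mathcal G)$ is the least number of colors in a proper coloring. In $\mathcal G\times\mathcal H$, two pairs are adjacent iff they are adjacent in both coordinates. The next proof combines arguments of Silver \cite{Silver}, Shelah \cite{Shelah} and Hajnal \cite{Hajnal}.

\begin{proposition}\label{graphs}
If there is a narrow filter $D$ for $\lambda$, then Clauses \textup{(4)} and \textup{(5)} hold at $\lambda$.
\end{proposition}
\begin{proof}
(4) Take $\lambda^+$ as the vertex set. For each $x\in Z$, fix $c_x:\lambda^+\to\theta$ whose restriction to $x$ is proper, and let $f_\alpha(x):=c_x(\alpha)$. If $\alpha$ and $\beta$ are adjacent, then $f_\alpha(x)\neq f_\beta(x)$ whenever $\alpha,\beta\in x$. So coloring $\alpha$ by the class of $f_\alpha$ modulo $D$ is proper.

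It remains to see that there are at most $\theta$ classes. Given $J\in[\lambda^+]^{\theta^+}$, the map $x\mapsto\langle f_\alpha(x)\mid\alpha\in J\rangle$ goes into a set of size $\theta^{++}<\lambda$. By (N2), some $X\in D$ splits into at most $\mu$ pieces on which all the $f_\alpha$ with $\alpha\in J$ are constant. As $\theta^\mu=\theta$, two of these functions agree on $X$.

(5) Suppose that $c$ properly colors $\mathcal G\times\mathcal H$ with $\theta<\lambda$ colors. We may take $\theta$ to be a successor cardinal above $\mu$. By (4), after adding isolated vertices if necessary, $\mathcal G$ has a subgraph $\mathcal G'$ of size less than $\lambda$ with $\chr(\mathcal G')>\theta$. Each vertex $h$ of $\mathcal H$ induces the coloring $c(\cdot,h)$ of $\mathcal G'$. There are fewer than $\lambda$ such colorings, so some adjacent $h,h'$ induce the same one. This coloring is not proper, so $c(g,h)=c(g',h)=c(g',h')$ for some adjacent $g,g'$. This is a contradiction.
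\end{proof}

\subsection{Simultaneous reflection}
Stationary subsets of $\lambda^+$ \emph{reflect simultaneously} iff there is one $\beta\in E^{\lambda^+}_{>\omega}$ in which all of them are stationary. The following is the usual argument from weak normality.

\begin{proposition}\label{reflection}
If there is a narrow filter $D$ for $\lambda$, then Clause~\textup{(2)} holds at $\lambda$.
\end{proposition}
\begin{proof}
Let $\mathcal S$ be a counterexample. For each $x\in Z$, pick a club $C_x$ in $\sup(x)$ that misses some member of $\mathcal S$; if $\cf(\sup(x))=\omega$, use an $\omega$-sequence of successor ordinals. Given $\alpha<\lambda^+$, apply (N3) to a function that chooses, whenever $\alpha\in x$, an element of $x$ above $\min(C_x\setminus\alpha)$. We get $g(\alpha)<\lambda^+$ such that $C_x$ meets $[\alpha,g(\alpha))$ for $D$-almost all $x$.

Let $\delta\in E^{\lambda^+}_{>\mu}$ be closed under $g$, and let $e$ be cofinal in $\delta$ with $|e|=\cf(\delta)<\lambda$. Choose $h:Z\to e$ such that $C_x\cap\delta\s h(x)$ whenever $C_x\cap\delta$ is bounded in $\delta$. By (N2), there is an $\alpha<\delta$ with $h(x)\le\alpha$ for almost all $x$. But $C_x$ meets $[\alpha,\delta)$ for almost all $x$. So, for almost all $x$, $C_x\cap\delta$ is unbounded in $\delta$ and $\delta<\sup(x)$, whence $\delta\in C_x$.

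Every member of $\mathcal S$ contains such a $\delta$. By $\mu$-completeness, some $C_x$ meets all members of $\mathcal S$, contrary to its choice.
\end{proof}

\subsection{Square principles}
A \emph{$\square_{\lambda,<\nu}$-sequence} assigns to each limit $\beta<\lambda^+$ a nonempty set $\mathcal C_\beta$ of fewer than $\nu$ clubs in $\beta$, each of order type at most $\lambda$, so that $C\cap\alpha\in\mathcal C_\alpha$ whenever $C\in\mathcal C_\beta$ and $\alpha\in\acc(C)$. We write $\square_{\lambda,\nu}$ for $\square_{\lambda,<\nu^+}$.

\begin{proposition}[cf.~\cite{CFM}]\label{nosquare}
If Clause~\textup{(2)} holds at $\lambda$, then $\square_{\lambda,<\mu}$ fails.
\end{proposition}
\begin{proof}
Suppose that the sets $\mathcal C_\beta$ witness $\square_{\lambda,<\mu}$. As $\lambda^{<\mu}=\lambda$, there is a stationary $S\s E^{\lambda^+}_{\mu^+}$ on which $\alpha\mapsto\{\otp(C)\mid C\in\mathcal C_\alpha\}$ has a constant value $T$. Let $S$ reflect at $\beta$, and let $C\in\mathcal C_\beta$. Then $\alpha\mapsto\otp(C\cap\alpha)$ injects the cofinal set $S\cap\acc(C)$ into $T$, so $\cf(\beta)<\mu$. But then some club in $\beta$ consists of ordinals of cofinality less than $\mu$, and so misses $S$.
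\end{proof}

For a regular $\nu$, Baumgartner's principle $\square^B_\nu$ provides a set of limit ordinals $B$ with $E^{\nu^+}_\nu\s B\s\nu^+$ and, for each $\beta\in B$, a club $C_\beta$ in $\beta$ of order type at most $\nu$, such that $\alpha\in B$ and $C_\alpha=C_\beta\cap\alpha$ whenever $\alpha\in\acc(C_\beta)$.

\begin{proposition}[after \cite{AC,CS}]\label{square}
Suppose that $V_0$ is an inner model with the same $\lambda^+$, in which $\lambda$ is inaccessible and $\square^B_\lambda$ holds. Suppose that $I\s\lambda$ is a set of $\mu$ many $V_0$-inaccessibles that meets every club of $\lambda$ in $V_0$. Then $\square_{\lambda,\mu}$ holds.
\end{proposition}
\begin{proof}
Work first in $V_0$. Fix a $\square^B_\lambda$-sequence $\langle C_\beta\mid\beta\in B\rangle$ and surjections $e_\delta:\lambda\to\delta$ for $0<\delta<\lambda^+$. For $\nu<\lambda$ and a limit $\beta<\lambda^+$, call a club $C$ in $\beta$ a \emph{$\nu$-club} iff $\otp(C)<\lambda$ and, for every $\delta\in\acc(C)\cup\{\beta\}$ of countable cofinality, $C\cap\delta$ is the closure of $e_\delta[\nu]$ in $\delta$. In this case $C\cap\alpha$ is a $\nu$-club in $\alpha$ for every $\alpha\in\acc(C)$. Also, $\beta$ has at most one $\nu$-club. This is clear if $\cf(\beta)=\omega$, and otherwise any two clubs in $\beta$ share cofinally many accumulation points of countable cofinality.

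Suppose that $\cf(\beta)<\lambda$. For club many $\nu<\lambda$, the set $y:=e_\beta[\nu]$ is cofinal in $\beta$, includes the closure in $\beta$ of $e_\beta[\xi]$ for every $\xi<\nu$, and satisfies $y\cap\delta=e_\delta[\nu]$ for every nonzero $\delta\in y$. If in addition $\cf(\nu)>\omega$, then $y$ contains all its limit points below $\beta$ of countable cofinality, so its closure in $\beta$ is a $\nu$-club.

Now leave $V_0$. Let $\mathcal C_\beta$ consist of the $\nu$-clubs in $\beta$ for $\nu\in I$, together with $C_\beta$ if $\beta\in B$. These sets cohere and have size at most $\mu$. They are nonempty by the previous paragraph, since $B$ contains all ordinals below $\lambda^+$ of $V_0$-cofinality $\lambda$.
\end{proof}

\section{Points and a repeat point}\label{points}

Our ground model is obtained by forcing $\gch$ and then performing the preparation of \cite[Theorem~2]{AC}.

\begin{fact}[Apter--Cummings]\label{prep}
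If a supercompact cardinal is consistent, then it is consistent that $\gch$ holds, $\kappa$ is $\kappa^{++}$-supercompact, and $\square^B_\lambda$ holds for every inaccessible $\lambda\le\kappa$.
\end{fact}

Until the end of Section~\ref{model}, $V$ is such a model, and $j:V\to M$ is an elementary embedding with critical point $\kappa$, $j(\kappa)>\kappa^{++}$ and ${}^{\kappa^{++}}M\s M$. The partial squares will be used only for the positive half of Clause~(3).

By recursion on an inaccessible $\lambda$, we define the \emph{points at $\lambda$}. A point is a pair $w=(\kappa_w,F_w)$, and it is at $\lambda$ iff $\kappa_w=\lambda$. Once the points below $\lambda$ are known, let
\begin{itemize}
\item $X_\lambda:=\{(v,d)\mid v\text{ is a point},\ \kappa_v<\lambda,\ d\in\col(\kappa_v^{+3},{<}\lambda)\}$;
\item $Z_\lambda$ be the set of all $x\s\lambda^+$ such that $\nu_x:=x\cap\lambda$ is an inaccessible below $\lambda$ and $\otp(x)=\nu_x^+$;
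\item $Y_\lambda:=\{(x,d)\mid x\in Z_\lambda,\ d\in\col(\nu_x^{+3},{<}\lambda)\}$.
\end{itemize}
Thus $X_\lambda\s V_\lambda$ and $|Y_\lambda|\le\lambda^+$. Both $X_\lambda$ and $Y_\lambda$ are ordered by keeping the first coordinate fixed and strengthening the second. The words \emph{dense} and \emph{open} (downward closed) refer to these orders.

For $A\s X_\lambda$ and a point $v$, let $A\restriction v:=A\cap V_{\kappa_v}$. If $A$ is open and $\kappa_v\le\lambda$, then this is an open subset of $X_{\kappa_v}$. A set is \emph{$F$-positive} iff it meets every member of $F$.

\begin{definition}\label{point}
The \emph{trivial point} at $\lambda$ is $\triv_\lambda:=(\lambda,\{A\s X_\lambda\mid A\text{ is open}\})$. A \emph{nontrivial point} at $\lambda$ is a pair $(\lambda,F)$, where $F$ is a proper $\lambda$-complete filter in the lattice of open subsets of $X_\lambda$ that satisfies the following.
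\begin{enumerate}[label=(\alph*)]
\item If $A_s\in F$ for all $s\in V_\lambda$, then $F$ contains the \emph{diagonal intersection} $\{(v,d)\in X_\lambda\mid\forall s\in V_{\kappa_v}\,((v,d)\in A_s)\}$.
\item If $A\in F$ and $s\in V_\lambda$, then $\{(v,d)\in A\mid s\in V_{\kappa_v}\ \&\ A\restriction v\in F_v\}\in F$.
\item Let $R$ be a set of triples $(v,a,d)$ with $(v,d)\in X_\lambda$ and $a\in F_v$, closed under strengthening $d$. Suppose that $\pr(R):=\{(v,d)\mid\exists a\,((v,a,d)\in R)\}$ is $F$-positive. Then there is an open $N\s X_\lambda$ such that
$$B:=\{(v,d)\mid(v,N\restriction v,d)\in R\}$$
is $F$-positive, and $F$ contains the set of all $(v,d)\in X_\lambda$ that satisfy at least one of the following:
\begin{enumerate}[label=(\roman*)]
\item $(v,d)\in N$ and $N\restriction v\in F_v$;
\item $(v,d)\in B$;
\item $B\restriction v$ is $F_v$-positive.
\end{enumerate}
\item There is an ultrafilter $W$ over $Y_\lambda$ such that:
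\begin{itemize}
\item $W$ contains every dense open subset of $Y_\lambda$;
\item $\{(x,d)\mid\alpha\in x\ \&\ (\triv_{\nu_x},d)\in A\}\in W$ for all $\alpha<\lambda^+$ and $A\in F$;
\item if $h(x,d)\in V_{\nu_x}\times x$ for $W$-almost all $(x,d)$, then $h$ is constant on a member of $W$.
\end{itemize}
\end{enumerate}
\end{definition}

\begin{remark}
One should think of $F$ as the intersection of the measures in a measure sequence. Clauses (a)--(c) are what the classical proof of the Prikry property uses. Clause~(d) says that the first measure comes from $\lambda^+$-supercompactness.
\end{remark}

\begin{lemma}\label{repeat}
There are a nontrivial point $u$ at $\kappa$ and a condition $d^*$ such that $(u,d^*)\in j(A)$ for every $A\in F_u$.
\end{lemma}
\begin{proof}
Since $H(\kappa^{+3})\s M$, the models $V$ and $M$ have the same points at $\kappa$ and below. There are at most $\kappa^{++}$ points at $\kappa$. Let $x^*:=j[\kappa^+]$, so that $x^*\in j(Z_\kappa)$ and $x^*\cap j(\kappa)=\kappa$. Consider the following dense open subsets of $\col(\kappa^{+3},{<}j(\kappa))^M$:
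\begin{itemize}
\item $\{d\mid(v,d)\in j(O)\}$, for $v$ a point at $\kappa$ and $O\s X_\kappa$ dense open;
\item $\{d\mid(x^*,d)\in j(O)\}$, for $O\s Y_\kappa$ dense open.
\end{itemize}
There are at most $\kappa^{++}$ of them, and the poset is $\kappa^{+3}$-closed in $V$. Fix $d^*$ in their intersection. By recursion on ordinals $\beta$, let $u_\beta:=(\kappa,F_\beta)$, where
$$F_\beta:=\{A\s X_\kappa\mid A\text{ is open}\ \&\ \forall\alpha<\beta\,((u_\alpha,d^*)\in j(A))\}.$$
The $F_\beta$ are decreasing, and $j(A)\restriction u_\alpha=A$ for all $A\s X_\kappa$.

\begin{claim}
Every $u_\beta$ is a point, and it is nontrivial if $\beta>0$.
\end{claim}
\begin{proof}
We have $u_0=\triv_\kappa$. Let $\beta>0$, and assume the claim below $\beta$. Then $(u_\alpha,d^*)\in j(X_\kappa)$ for all $\alpha<\beta$, so $F_\beta$ is a proper $\kappa$-complete filter of open sets. Clause~(a) holds because $j$ fixes every $s\in V_\kappa$. Clause~(b) holds because $j(A)\restriction u_\alpha=A\in F_\alpha$ whenever $A\in F_\beta$ and $\alpha<\beta$.

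For Clause~(c), let $O$ be the set of pairs with no extension in $\pr(R)$. It is open and misses a positive set, so $(u_\alpha,d^*)\notin j(O)$ for some $\alpha<\beta$. As $O\cup\pr(R)$ is dense open, the choice of $d^*$ gives an $N\in F_\alpha$ with $(u_\alpha,N,d^*)\in j(R)$. For the corresponding $B$ we have $(u_\alpha,d^*)\in j(B)$, so $B$ is $F_\eta$-positive for every $\eta>\alpha$, including $\eta=\beta$. Now let $\eta<\beta$. With respect to $j(N)$ and $j(B)$, the pair $(u_\eta,d^*)$ satisfies (i) if $\eta<\alpha$, (ii) if $\eta=\alpha$, and (iii) if $\eta>\alpha$.

For Clause~(d), let $W:=\{Y\s Y_\kappa\mid(x^*,d^*)\in j(Y)\}$. The first requirement holds by the choice of $d^*$. The second holds because $x^*=j[\kappa^+]$ and $(u_0,d^*)\in j(A)$ for $A\in F_\beta$. The third holds because $V_\kappa\times x^*$ is included in the range of $j$.
\end{proof}

The $F_\beta$ cannot decrease forever, so there is a $\beta>0$ with $F_{\beta+1}=F_\beta$. Then $u:=u_\beta$ is as required.
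\end{proof}

\section{Radin forcing with collapses}\label{forcing}

\begin{definition}
Let $w$ be a point, and let $\rho<\kappa_w$ be regular and uncountable. The conditions of $\PP(\rho,w)$ are the finite sequences
$$p=\langle c_0,w_0,A_0,\ldots,c_n,w_n,A_n\rangle$$
such that:
\begin{itemize}
\item the $w_i$ are points, $\rho<\kappa_{w_0}<\cdots<\kappa_{w_n}$, and $w_n=w$;
\item $A_i\in F_{w_i}$ for all $i\le n$;
\item $c_0\in\col(\rho,{<}\kappa_{w_0})$, and $c_{i+1}\in\col(\kappa_{w_i}^{+3},{<}\kappa_{w_{i+1}})$ for all $i<n$.
\end{itemize}
The triples $\langle c_i,w_i,A_i\rangle$ are the \emph{blocks} of $p$. Removing the last two entries of $p$ leaves its \emph{stem}, an element of $V_{\kappa_w}$.

Such a $p$ \emph{refines} a block $\langle c,w,A\rangle$ iff $c_0\le c$, $A_i\s A$ for all $i\le n$, and $(w_i,c_{i+1})\in A$ for all $i<n$. We let $q\le p$ iff $q$ results from replacing each block of $p$ by a refinement of it. Finally, $\PP_w:=\PP(\omega_1,w)$.
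\end{definition}

The order is transitive because the sets $A_i$ are open, and $\langle\emptyset,w,X_{\kappa_w}\rangle$ is the weakest condition. We record four immediate properties.
\begin{enumerate}[label=(P\arabic*)]
\item $\PP(\rho,w)$ has size at most $\kappa_w^+$. Conditions with the same stem are compatible, so it has the $\kappa_w^+$-cc.
\item A decreasing sequence of fewer than $\rho$ one-block conditions has a one-block lower bound.
\item If $v$ is a point with $\rho<\kappa_v<\kappa_w$, then concatenation is an isomorphism from $\PP(\rho,v)\times\PP(\kappa_v^{+3},w)$ onto the open set of conditions in which $v$ occurs.
\item Let $\langle c,v,A\rangle$ be a block of $p$, with $v$ nontrivial. To \emph{insert} a pair $(v',d)$ is to replace this block by $\langle c,v',A\restriction v',d,v,A\rangle$. By Definition~\ref{point}(b), for all pairs in some member of $F_v$ this yields an extension of $p$.
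\end{enumerate}

\subsection{The Prikry property}
It will be enough to treat conditions with one block.

\begin{lemma}\label{prikry}
For every statement $\varphi$ of the forcing language of $\PP(\rho,w)$, every one-block condition has a one-block extension that decides $\varphi$.
\end{lemma}
\begin{proof}
If $w$ is trivial, then all extensions of $\langle c,w,\emptyset\rangle$ have one block, and we are done. So assume that $w$ is nontrivial, and write $F:=F_w$.

For $\psi\in\{\varphi,\neg\varphi\}$, call a stem $s$ \emph{$\psi$-good} iff $s\conc\langle w,A_s\rangle\Vdash\psi$ for some $A_s\in F$. No stem is good for both statements. Fix a witness $A_s$ for each good stem, let $A_s:=X_{\kappa_w}$ for all other $s\in V_{\kappa_w}$, and let $A^*\in F$ be the diagonal intersection of these sets. For a stem $s$, put
$$R^\psi_s:=\{(v,a,d)\mid s\conc\langle v,a,d\rangle\text{ is a $\psi$-good stem}\}.$$
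This set is closed under strengthening $d$.

\begin{claim}\label{strip}
If $\pr(R^\psi_s)$ is $F$-positive, then $s$ is $\psi$-good.
\end{claim}
\begin{proof}
Apply Definition~\ref{point}(c) to $R^\psi_s$ to get $N$ and $B$. Let $A\in F$ be the set of pairs in $A^*$ that satisfy (i), (ii) or (iii). It suffices to show that every $q\le s\conc\langle w,A\rangle$ has an extension that forces $\psi$. Write
$$q=s'\conc\langle v_0,a_0,d_0,\ldots,v_{m-1},a_{m-1},d_{m-1},v_m,a_m\rangle,$$
where $v_0,\ldots,v_m=w$ are the points of $q$ that lie above all points of $s$. Then $(v_i,d_i)\in A$ for $i<m$, and $a_i\s A$ for $i\le m$.

Let $k$ be least such that either $k=m$ or $(v_k,d_k)$ fails (i). If $k=m$ or $(v_k,d_k)$ satisfies (iii), then $B\restriction v_k$ is $F_{v_k}$-positive. In that case $v_k$ is nontrivial, and by (P4) we can insert a pair from $B$ into its block. So, extending $q$ if necessary, we may assume that $k<m$, that $(v_k,d_k)\in B$, and that $(v_i,d_i)$ satisfies (i) for every $i<k$.

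Now $t:=s\conc\langle v_k,N\restriction v_k,d_k\rangle$ is a $\psi$-good stem. For $i\le k$ we have $N\restriction v_i\in F_{v_i}$, so we may shrink $a_i$ to $a_i\cap N$. For $i>k$ we have $t\in V_{\kappa_{v_i}}$, so we may shrink $a_i$ to $\{(v,d)\in a_i\mid t\in V_{\kappa_v}\}$. The pairs $(v_i,d_i)$ with $i<k$ lie in $N\restriction v_k$. By the definition of $A^*$, the pairs with $i>k$ lie in $A_t$, and the shrunken sets $a_i$ with $i>k$ are included in $A_t$. So the resulting condition extends $t\conc\langle w,A_t\rangle$, and hence forces $\psi$.
\end{proof}

Let $\langle c,w,A\rangle$ be given. By the claim and another diagonal intersection, there is an $A'\s A$ in $F$ such that, for both choices of $\psi$ and every stem $s$,
$$\text{if }(v,d)\in A'\cap\pr(R^\psi_s)\text{ and }s\in V_{\kappa_v},\text{ then $s$ is $\psi$-good.}$$
Among the extensions of $\langle c,w,A'\rangle$ that decide $\varphi$, take $q$ with the fewest blocks, say $q\Vdash\psi$. Suppose that $q$ has more than one block, and write its stem as $s\conc\langle v,a,d\rangle$. Then $(v,d)\in A'\cap\pr(R^\psi_s)$ and $s\in V_{\kappa_v}$, so $s$ is $\psi$-good. Thus $s\conc\langle w,A'\cap A_s\rangle$ contradicts the choice of $q$.
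\end{proof}

\begin{corollary}\label{reduce}
Let $v,w$ be points with $\kappa_v<\kappa_w$, and let $\Phi$ be a set of at most $\kappa_v^{++}$ statements of the forcing language of $\PP_w$. Every one-block condition of $\PP(\kappa_v^{+3},w)$ has a one-block extension $b$ that \emph{reduces} $\Phi$, in the following sense: for all $q\in\PP_v$ and $\varphi\in\Phi$, if $q\conc r\Vdash\varphi$ for some $r\le b$, then $q\conc b\Vdash\varphi$.
\end{corollary}
\begin{proof}
By (P1), there are at most $\kappa_v^{++}$ open sets $O_{q,\varphi}:=\{r\mid q\conc r\Vdash\varphi\}$. By Lemma~\ref{prikry} and (P2), some one-block extension $b$ decides, for each of them, whether the generic filter meets it. If some $r\le b$ lies in $O_{q,\varphi}$, then the decision is positive. So $O_{q,\varphi}$ is dense below $b$, and $q\conc b\Vdash\varphi$.
\end{proof}

\section{Cardinals in the extension}\label{cardinals}

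Fix a nontrivial point $w$ and a $\PP_w$-generic filter $G$. Let $K$ be the set of all $\kappa_v$ such that $v$ occurs in a member of $G$. For $\gamma\in K$, let $v_\gamma$ be the unique such point at $\gamma$, and let $G_\gamma$ be the set of conditions in $\PP_{v_\gamma}$ that are initial segments of members of $G$. By (P3), $G_\gamma$ is $\PP_{v_\gamma}$-generic. For $\gamma\in K\cap\kappa_w$, let $\gamma'$ be the next element of $K$.

\begin{lemma}\label{club}
$K$ is closed, and $\gamma\in K$ lies in $\acc(K)$ iff $v_\gamma$ is nontrivial. In that case, every club of $\gamma$ in $V$ includes a final segment of $K\cap\gamma$.
\end{lemma}
\begin{proof}
These are density arguments. Suppose that $p$ has no point at a limit ordinal $\delta<\kappa_w$. In the first block of $p$ whose point is above $\delta$, discard all pairs $(v,d)$ with $\kappa_v\le\delta$. The result forces that $K\cap\delta$ is bounded in $\delta$. So $K$ is closed.

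The set attached to a trivial point can be shrunk to $\emptyset$, whereas by (P4) arbitrarily high pairs can be inserted below a nontrivial point. Finally, if $\Gamma\in V$ is a club in $\gamma$, then $\{(v,d)\in X_\gamma\mid\kappa_v\in\Gamma\}\in F_{v_\gamma}$ by Definition~\ref{point}(a) and~(b).
\end{proof}

For a point $v$ with $\kappa_v<\kappa_w$, let $\LL_v$ be the set of stems of $\PP_w$ whose last point is $v$, ordered as $\PP_v\times\col(\kappa_v^{+3},{<}\kappa_w)$. Let $\gamma\in K\cap\kappa_w$. By the lemma, $\gamma'<\kappa_w$ and $v_{\gamma'}=\triv_{\gamma'}$. The map $s\mapsto s\conc\langle\triv_{\gamma'},\emptyset\rangle$ is an isomorphism from $\LL_{v_\gamma}\cap V_{\gamma'}$ onto an open subset of $\PP_{v_{\gamma'}}$, and $G_{\gamma'}$ meets that subset. Hence
$$H_\gamma:=\{s\in\LL_{v_\gamma}\mid s\conc\langle\triv_{\gamma'},\emptyset\rangle\in G_{\gamma'}\}$$
is generic for $\LL_{v_\gamma}\cap V_{\gamma'}\cong\PP_{v_\gamma}\times\col(\gamma^{+3},{<}\gamma')$, and $V[G_{\gamma'}]=V[H_\gamma]$. In the same way, $V[G_{\min(K)}]$ is an extension by $\col(\omega_1,{<}\min(K))$.

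\begin{lemma}\label{subsets}
For $\gamma\in K$, every subset of $(\gamma^{++})^V$ in $V[G]$ belongs to $V[G_\gamma]$.
\end{lemma}
\begin{proof}
Given such a set $y$, let $\delta\in K\setminus\gamma$ be least with $y\in V[G_\delta]$, and let $\dot y$ be a $\PP_{v_\delta}$-name for it. Suppose that $\delta>\gamma$. A condition of $\PP_{v_\delta}$ in which $v_\gamma$ occurs has the form $q\conc b$, where $b$ is a block and $q\in\PP_v$ for some $v$ with $\gamma\le\kappa_v<\delta$. By Corollary~\ref{reduce} and genericity, $G_\delta$ contains such a condition in which $b$ reduces the statements $\xi\in\dot y$ for $\xi<(\gamma^{++})^V$. Then $\xi\in y$ iff $q'\conc b\Vdash\xi\in\dot y$ for some $q'\in G_{\kappa_v}$. So $y\in V[G_{\kappa_v}]$, contradicting the choice of $\delta$.
\end{proof}

\begin{proposition}\label{gch}
In $V[G]$, $2^\theta=\theta^+<\kappa_w$ for every infinite cardinal $\theta<\kappa_w$, and every singular cardinal below $\kappa_w$ lies in $\acc(K)$.
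\end{proposition}
\begin{proof}
Let $\gamma\in K\cap\kappa_w$. Forcing with $\col(\gamma^{+3},{<}\gamma')$ preserves $\gch$ and turns $\gamma'$ into $\gamma^{+4}$. In that extension, $\PP_{v_\gamma}$ still has size at most $\gamma^+$ and the $\gamma^+$-cc, for the reason given in (P1). Counting nice names, we see that in $V[H_\gamma]$ the interval $[\gamma,\gamma')$ contains finitely many cardinals, $\gch$ holds at each of them, and $\gamma'$ is a cardinal. By Lemma~\ref{subsets} applied to $\gamma'$, the same is true in $V[G]$. The interval $[\omega,\min(K))$ is treated likewise. Since $K$ is closed, these intervals cover $[\omega,\kappa_w)$, and both assertions follow.
\end{proof}

\begin{proposition}\label{inaccessible}
For $u$ as in Lemma~\ref{repeat}, $\PP_u$ forces that $\kappa$ is inaccessible.
\end{proposition}
\begin{proof}
By Proposition~\ref{gch}, only regularity is at issue. The family $j[F_u]$ belongs to $M$ and has size less than $j(\kappa)$ there. So $r:=\langle d^*,j(u),\bigcap j[F_u]\rangle$ is a condition of $\PP(\kappa^{+3},j(u))^M$. If $p=s\conc\langle u,A\rangle\in\PP_u$, then $j(p)=s\conc\langle j(u),j(A)\rangle$, $A\s j(A)$ and $(u,d^*)\in j(A)$. Therefore
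$$p\conc r\le j(p)\quad\text{for every }p\in\PP_u.$$
Suppose that $p$ forces $\dot f:\delta\to\kappa$ to be cofinal, where $\delta<\kappa$. By elementarity and (P3), there are $\xi<\delta$ and $q\conc r'\le p\conc r$ forcing $j(\dot f)(\xi)\ge\kappa$. Take $q'\le q$ in $\PP_u$ and $\eta<\kappa$ with $q'\Vdash\dot f(\xi)=\eta$. Then $q'\conc r'\le j(q')$, so it forces $j(\dot f)(\xi)=\eta$. This is a contradiction.
\end{proof}

\section{The model}\label{model}

\subsection{Narrow filters at singular cardinals}
We keep the notation of Section~\ref{cardinals}.

\begin{theorem}\label{key}
If $\lambda:=\kappa_w$ is a singular cardinal in $V[G]$, then in $V[G]$ there is a narrow filter for $\lambda$ over $Z:=(Z_\lambda)^V$.
\end{theorem}
\begin{proof}
In $V$, let $F:=F_w$ and fix $W$ as in Definition~\ref{point}(d). For a stem $s$, a pair $(x,d)\in Y_\lambda$ and $A\in F$, write
$$s[x,d,A]:=s\conc\langle\triv_{\nu_x},\emptyset,d,w,A\rangle.$$
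This is a condition whenever $s\in V_{\nu_x}$, which by Definition~\ref{point}(b) and~(d) holds for $W$-almost all $(x,d)$. Given a name $\dot X$ for a subset of $Z$, say that $s$ \emph{accepts} $\dot X$ iff
$$\{(x,d)\in Y_\lambda\mid\exists A\in F\,(s[x,d,A]\Vdash\check x\in\dot X)\}\in W.$$
Acceptance is preserved when $s$ is strengthened within its poset $\LL_v$. In $V[G]$, say that $\dot X$ is \emph{large at} $\gamma\in K\cap\lambda$ iff some $s\in H_\gamma$ accepts $\dot X$.

\begin{claim}\label{sound}
Suppose that $p\in G$ forces $\dot X_0\cap\dot X_1\s\dot X_2$, and that the stem of $p$ lies in $V_\gamma$. If $\dot X_0$ and $\dot X_1$ are large at $\gamma$, then so is $\dot X_2$.
\end{claim}
\begin{proof}
Let $A^p$ be the last entry of $p$. Since $G$ is a filter, there is an $s\in H_\gamma$ that accepts both $\dot X_0$ and $\dot X_1$ and is an initial segment of an extension of $p$. For almost all $(x,d)$, we have $(\triv_{\nu_x},d)\in A^p$, and there is an $A\s A^p$ in $F$ such that $s[x,d,A]$ forces $\check x\in\dot X_0\cap\dot X_1$. This condition extends $p$, so it forces $\check x\in\dot X_2$.
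\end{proof}

In $V[G]$, fix a cofinal $I\s K\cap\lambda$ of order type $\cf(\lambda)$. Below, \emph{eventually} means for all sufficiently large $\gamma\in I$. Define
$$D:=\{\dot X^G\mid\dot X\text{ is eventually large}\}.$$
By Claim~\ref{sound}, $D$ is closed under intersections and supersets, and membership in $D$ can be tested with any name. The check name for $\emptyset$ is never large, while for each $\alpha<\lambda^+$ the check name for $\{x\in Z\mid\alpha\in x\}$ is always large. (By (P1), $\lambda^+$ is the same in $V$ and $V[G]$.) So $D$ is a proper filter that satisfies the second half of (N1).

\begin{claim}\label{trace}
For every choice function $f\in V[G]$ on $Z$, there is a $t:I\to\lambda^+$ in $V[G]$ such that, whenever $\delta\in K\cap\lambda$ and $T\in V[G_\delta]$ is a subset of $\lambda^+$,
$$f^{-1}[T]\in D\iff t(\gamma)\in T\text{ eventually.}$$
\end{claim}
\begin{proof}
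Let $\dot f$ be a name for $f$ that every condition forces to be a choice function on $Z$. Work in $V$. For a point $v$ below $\lambda$, let $S_v$ be the set of $s\in\LL_v$ that accept $\dot f^{-1}\{\xi\}$ for some $\xi<\lambda^+$.

We first show that $S_v$ is dense in $\LL_v$. Fix $s_0\in\LL_v$. Let $O$ be the set of all $(x,d)\in Y_\lambda$ such that either $s_0\notin V_{\nu_x}$, or
$$s[x,d,A]\Vdash\dot f(\check x)=\xi\quad\text{for some }s\le s_0\text{ in }\LL_v\cap V_{\nu_x},\ \xi\in x\text{ and }A\in F.$$
Clearly $O$ is open. To see that it is dense, consider $(x,d)$ with $s_0\in V_{\nu_x}$. As $|x|=\nu_x^+$, Corollary~\ref{reduce}, applied to the point $\triv_{\nu_x}$, gives a $b=\langle d',w,A\rangle$ with $d'\le d$ that reduces the statements $\dot f(\check x)=\xi$ for $\xi\in x$. Some extension of $s_0[x,d',A]$ forces one of these statements. It has the form $s\conc\langle\triv_{\nu_x},\emptyset\rangle\conc r$ with $s\le s_0$ in $\LL_v$ and $r\le b$, since no point can be added to a block whose set is empty. Then $s[x,d',A]$ forces the same statement, so $(x,d')\in O$.

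It follows that $O\in W$, so that witnesses $(s,\xi)\in V_{\nu_x}\times x$ exist for almost all $(x,d)$. By the last property of $W$, a single $(s,\xi)$ works for almost all $(x,d)$. This $s$ extends $s_0$ and lies in $S_v$.

Since $\lambda$ is inaccessible in $V$, there is a club of $\nu<\lambda$ such that $S_v\cap V_\nu$ is dense in $\LL_v\cap V_\nu$ for every point $v\in V_\nu$. Now pass to $V[G]$. By Lemma~\ref{club}, eventually $\gamma'$ lies in this club, and then $H_\gamma$ meets $S_{v_\gamma}$. So we may choose $t:I\to\lambda^+$ such that, eventually, $\dot f^{-1}\{t(\gamma)\}$ is large at $\gamma$.

Let $T\in V[G_\delta]$ be as in the claim, and let $\tau$ be a $\PP_{v_\delta}$-name for it. Let $\dot T$ be a $\PP_w$-name that is forced, by every condition in which $v_\delta$ occurs, to be the interpretation of $\tau$ by $\dot G_\delta$. Consider $\gamma\in I$ above $\delta$ at which $\dot f^{-1}\{t(\gamma)\}$ is large. Some $s\in H_\gamma$ accepts this name and begins with a member of $G_\delta$ that decides whether $t(\gamma)\in\tau$. If $t(\gamma)\in T$, then $s$ accepts $\dot f^{-1}[\dot T]$. If not, then $s$ accepts its complement, and by Claim~\ref{sound} a name and its complement are not both large at $\gamma$. Thus $\dot f^{-1}[\dot T]$ is large at $\gamma$ iff $t(\gamma)\in T$.
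\end{proof}

We verify the remaining requirements of Definition~\ref{narrow} in $V[G]$. Note first that Claim~\ref{trace} also applies to every $f:Z\to\theta$ with $\theta<\lambda$. Indeed, $\theta\in x$ implies $\theta\s x$ for $x\in Z$, so $f$ agrees with a choice function on a member of $D$. Note also that, by Lemma~\ref{subsets}, every bounded subset of $\lambda$ may serve as $T$.

$\br$ For (N3), let $T$ be an ordinal below $\lambda^+$ that includes $t[I]$.

$\br$ For (N2), let $f:Z\to\theta$ with $\theta<\lambda$. Taking $T:=\theta$ shows that $t(\gamma)<\theta$ eventually. Then $T:=t[I]\cap\theta$ has size at most $\cf(\lambda)$, and $f^{-1}[T]\in D$.

$\br$ For completeness, let $X_i\in D$ for $i<\chi$, where $\chi<\cf(\lambda)$. By Proposition~\ref{gch}, $\theta:=2^\chi<\lambda$. Coding the map $x\mapsto\{i\mid x\in X_i\}$, we find $f:Z\to\theta$ and sets $T_i\s\theta$ with $X_i=f^{-1}[T_i]$. For each $i$, $t(\gamma)\in T_i$ eventually. As $\otp(I)$ is regular and greater than $\chi$, $t(\gamma)\in\bigcap_{i<\chi}T_i$ eventually. So $\bigcap_{i<\chi}X_i\in D$.
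\end{proof}

\subsection{Proof of the Main Theorem}
Let $u$ be as in Lemma~\ref{repeat}, and let $G$ be $\PP_u$-generic. By Propositions \ref{gch} and \ref{inaccessible}, $V^*:=(V_\kappa)^{V[G]}$ is a model of $\zfc+\gch$.

Let $\lambda$ be a singular cardinal of $V^*$. By Proposition~\ref{gch} and Lemma~\ref{club}, $\lambda\in\acc(K)$ and $v_\lambda$ is nontrivial. By Lemma~\ref{subsets}, $V[G]$ and $V[G_\lambda]$ have the same subsets of $(\lambda^+)^V$. So in both models $\lambda$ is a singular cardinal of the same cofinality, and by (P1) its successor is $(\lambda^+)^V$. Theorem~\ref{key}, applied to $v_\lambda$ and $G_\lambda$, gives a narrow filter for $\lambda$ in $V[G_\lambda]$. Its underlying set has size at most $\lambda^+$, so it is still a narrow filter in $V[G]$, and hence in $V^*$.

By Lemma~\ref{club}, any cofinal $I\s K\cap\lambda$ of order type $\cf(\lambda)$ satisfies the hypothesis of Proposition~\ref{square} in $V[G]$, with $V_0:=V$. So $\square_{\lambda,\cf(\lambda)}$ holds in $V^*$.

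Now work in $V^*$. Propositions \ref{ultra}, \ref{graphs}, \ref{reflection} and \ref{nosquare} give the rest of Clauses (1)--(5) at every singular cardinal. Finally, let $\sigma<\lambda$ be singular cardinals with $\cf(\sigma)<\cf(\lambda)<\sigma$. Clause~(1) at $\sigma$ provides a $\cf(\lambda)$-indecomposable uniform ultrafilter over $\sigma^+$, so Lemma~\ref{cohen} gives Clause~(6).\qed

\section{Closing remarks on the ultrafilter number}\label{remarks}

We show that Clause~(6) cannot hold for all singular $\sigma<\lambda$ with $\cf(\sigma)\neq\cf(\lambda)$ and $\cf(\lambda)>\omega$. The first case below applies to $\sigma=\aleph_\omega$ and $\lambda=\aleph_{\omega_{\omega+2}}$. Given Clause~(3), the second applies to $\sigma=\aleph_{\omega_2}$ and $\lambda=\aleph_{\omega_2+\omega_1}$. For more on the connection between small ultrafilter numbers and indecomposability, see \cite{Usuba}.

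\begin{proposition}
Assume $\gch$. Let $\sigma<\lambda$ be singular cardinals, and let $\kappa:=\sigma^+$. Then $\Add(\omega,\lambda)$ forces $\mathfrak u_\kappa=2^\kappa$ in each of the following cases:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\cf(\lambda)>\kappa$;
\item $\cf(\lambda)=\omega_1$, $\cf(\sigma)=\omega_2$, and $\square_{\sigma,\omega_2}$ holds.
\end{enumerate}
\end{proposition}
\begin{proof}
Work in the extension. Say that $X$ \emph{splits} $B$ iff $B$ meets both $X$ and its complement. Any fewer than $\lambda$ infinite subsets of $\kappa$ lie in an extension by fewer than $\lambda$ of the Cohen reals, and $\kappa$ of the remaining reals code a subset of $\kappa$ that splits them all. No set splits all members of a base for an ultrafilter, so $\mathfrak u_\kappa\ge\lambda$. In Case~(1) we have $2^\kappa=\lambda$, and we are done.

In Case~(2) we have $2^\kappa=\lambda^+$. Suppose that a uniform ultrafilter $U$ over $\kappa$ has a base of size $\lambda$. Write it as an increasing union of families $\mathcal B_i$ ($i<\omega_1$), each of size less than $\lambda$.

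\begin{claim}
$U$ is $\omega_2$-indecomposable.
\end{claim}
\begin{proof}
For regular $\theta$, a $\theta$-indecomposable ultrafilter is $\theta^+$-indecomposable \cite{KP}. So if the claim fails, some $f:\kappa\to\omega_1$ is unbounded on every member of $U$. Choose $X_i\s f^{-1}\{i\}$ that splits all infinite sets $B\cap f^{-1}\{i\}$ with $B\in\mathcal B_i$. By uniformity, each member of $U$ has infinite intersection with $f^{-1}\{i\}$ for cofinally many $i$. So $\bigcup_{i<\omega_1}X_i$ splits every member of the base, which is impossible.
\end{proof}

Let the sets $\mathcal C_\gamma$ witness $\square_{\sigma,\omega_2}$, put $\mathcal C_{\gamma+1}:=\{\{\gamma\}\}$ and $\mathcal C_0:=\{\emptyset\}$, and choose $C_\gamma\in\mathcal C_\gamma$. For $\alpha<\gamma<\kappa$, Todorcevic's \emph{walk} \cite{Todorcevic} from $\gamma$ to $\alpha$ is the sequence $\gamma=\gamma_0>\cdots>\gamma_n=\alpha$ given by $\gamma_{k+1}:=\min(C_{\gamma_k}\setminus\alpha)$.

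Let $\alpha\in E^\kappa_{\omega_2}$. As $\cf(\sigma)=\cf(\alpha)=\omega_2$, the claim provides $\chi<\sigma$ and $\eta<\alpha$ such that the following holds for $U$-almost all $\gamma$ and all $k<n$: the set $C_{\gamma_k}\cap\alpha$ has order type less than $\chi$, and it is either unbounded in $\alpha$ or included in $\eta$. By Fodor's lemma, the same $\chi$ and $\eta$ work for all $\alpha$ in a stationary set $S$.

For $\beta\in S$, let $N_\beta$ be the least set that contains $\beta$ and, along with any $\xi$, the first $\chi$ elements of every member of $\mathcal C_\xi$. Then $|N_\beta|<\sigma$. Given $\alpha\in S\cap\beta$, choose $\gamma$ that works for both $\alpha$ and $\beta$, and let $\zeta$ be the last ordinal before $\beta$ on the walk from $\gamma$ to $\beta$. The clubs used before $\zeta$ omit $\beta$, so their parts below $\beta$ are included in $\eta<\alpha$. Hence the walk from $\gamma$ to $\alpha$ also reaches $\zeta$. If $C_\zeta\cap\beta\s\eta$, its next step is $\beta$. Otherwise $C_\zeta\cap\beta\in\mathcal C_\beta$, and its next step is among the first $\chi$ elements of this club. In both cases the walk enters $N_\beta$ and stays there, so $\alpha\in N_\beta$. Thus $|S\cap\beta|<\sigma$ for every $\beta\in S$, contradicting $|S|=\sigma^+$.
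\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A.~W. Apter and J.~Cummings, \emph{A global version of a theorem of Ben-David and Magidor}, Ann. Pure Appl. Logic \textbf{102} (2000), 199--222.

\bibitem{BM} S.~Ben-David and M.~Magidor, \emph{The weak $\square^*$ is really weaker than the full $\square$}, J. Symbolic Logic \textbf{51} (1986), 1029--1033.

\bibitem{BeG} T.~Benhamou and G.~Goldberg, \emph{On Cohen generic sets in supercompact Prikry extensions}, arXiv:2611.30821.

\bibitem{BiG} E.~Bilinsky and M.~Gitik, \emph{On ultrafilters in ZF models and indecomposable ultrafilters}, arXiv:2403.09329.

\bibitem{Cummings} J.~Cummings, \emph{A model in which GCH holds at successors but fails at limits}, Trans. Amer. Math. Soc. \textbf{329} (1992), 1--39.

\bibitem{CFM} J.~Cummings, M.~Foreman and M.~Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. \textbf{1} (2001), 35--98.

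\bibitem{CS} J.~Cummings and E.~Schimmerling, \emph{Indexed squares}, Israel J. Math. \textbf{131} (2002), 61--99.

\bibitem{FW} M.~Foreman and W.~H. Woodin, \emph{The generalized continuum hypothesis can fail everywhere}, Ann. of Math. (2) \textbf{133} (1991), 1--35.

\bibitem{Gitik} M.~Gitik, \emph{Prikry-type forcings}, Handbook of Set Theory, Springer, Dordrecht, 2010, 1351--1447.

\bibitem{Hajnal} A.~Hajnal, \emph{On the chromatic number of graphs and set systems}, PIMS Distinguished Chair Lectures, 2004.

\bibitem{JOR} S.~Jirattikansakul, I.~Oren and A.~Rinot, \emph{A model for global compactness}, arXiv:2412.13584, version of December 17, 2025.

\bibitem{KP} K.~Kunen and K.~Prikry, \emph{On descendingly incomplete ultrafilters}, J. Symbolic Logic \textbf{36} (1971), 650--652.

\bibitem{Radin} L.~B. Radin, \emph{Adding closed cofinal sequences to large cardinals}, Ann. Math. Logic \textbf{22} (1982), 243--261.

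\bibitem{RS} D.~Raghavan and S.~Shelah, \emph{A small ultrafilter number at smaller cardinals}, Arch. Math. Logic \textbf{59} (2020), 325--334.

\bibitem{Shelah} S.~Shelah, \emph{Incompactness for chromatic numbers of graphs}, A Tribute to Paul Erd\H{o}s, Cambridge Univ. Press, 1990, 361--371.

\bibitem{Silver} J.~H. Silver, \emph{Indecomposable ultrafilters and $0^\#$}, Proceedings of the Tarski Symposium, Amer. Math. Soc., 1974, 357--363.

\bibitem{Todorcevic} S.~Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\bibitem{Usuba} T.~Usuba, \emph{Monotonicity of the ultrafilter number function}, arXiv:2501.14988.

\end{thebibliography}
\end{document}
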